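\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Pinf}{P_\infty}
\newcommand{\pbar}{\overline p_{ck}}
\newcommand{\Net}{\mathcal N}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}

\title{Finite-size corrections for percolation between $k$ separated points on a square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bond percolation on the square lattice and the value $p_{ck}$ of the occupation probability at which $k$ given points first lie in one cluster. Manna and Ziff conjectured that its mean approaches $\pbar=1-\int_0^1\Pinf^k\,dp$ with a correction of order $L^{-1/\nu_k}$, where $1/\nu_k=(36+5k)/48$. We prove a law that covers the whole distribution, every $k$, and every placement of the points in the plane or on an $L\times L$ torus. The Wasserstein distance to the limiting distribution lies between two constant multiples of $\sigma_k(r)=\pi(r)^k/[r^2\pi_4(r)]$, where $r$ is the smallest separation and $\pi$, $\pi_4$ are the critical one- and four-arm probabilities. When $r/L$ is below an absolute constant, the mean lies below $\pbar$ by exactly this distance. Using the near-critical scaling limit, for which $\sigma_k(L)=L^{-1/\nu_k+o(1)}$, we show that the correction divided by $\sigma_k(L)$ converges. We also find where the conjectured exponent fails. If the points are chosen at random, or if $p$ is measured by counting bonds, the correction for $k\ge13$ is of order $L^{-2}$, and we give its coefficient.
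\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In bond percolation each bond of a lattice is occupied with probability $p$, and one asks which sites are joined by occupied paths. On the square lattice an infinite cluster exists exactly when $p>p_c=1/2$, and a given site belongs to it with probability $\Pinf(p)$ \cite{Grimmett}. As bonds are added, the value of $p$ at which a large square is first crossed concentrates at $p_c$. The value at which given distant points are first connected remains random.

Much is known rigorously near $p_c$ in two dimensions. This includes the scaling relations \cite{Kesten87,Nolin,DCM}, the critical exponents \cite{LSW,SW}, finite-size scaling of the largest cluster \cite{BCKS}, the ponds and outlets of invasion percolation \cite{DSV}, the distribution of crossing thresholds \cite{AS}, the near-critical scaling limit \cite{GPS13,GPS18a,GPS18b,Yao}, and the scaling limit of $k$-point connection probabilities at $p_c$ \cite{Camia}.

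Manna and Ziff \cite{MZ} studied the threshold $p_{ck}$ at which $k\ge2$ separated points on an $L\times L$ torus first connect. For $k=1$ they used the connection from the center of a square of side $L$ to its boundary. They argued that the mean threshold tends to
\begin{equation}
\pbar=1-\int_0^1\Pinf(p)^k\,dp ,
\end{equation}
and they conjectured that
\begin{equation}
\langle p_{ck}\rangle\simeq\pbar+{\rm const}\cdot L^{-1/\nu_k},\qquad
\frac1{\nu_k}=\frac{k\beta+1}{\nu}=\frac{36+5k}{48}.
\label{eq:conj}
\end{equation}
Their evidence was a scaling argument for $p<p_c$ and simulations for $k\le4$. They left the contribution of $p>p_c$ open, and we know of no later proof.

Let $F(p)$ be the probability that the required connection is present, so that $F$ is the distribution function of $p_{ck}$. We study
\begin{equation}
\Delta=\pbar-\langle p_{ck}\rangle=\int_0^1(F-\Pinf^k)\,dp,\qquad
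W=\int_0^1|F-\Pinf^k|\,dp .
\end{equation}
Here $W\ge|\Delta|$ is the Wasserstein distance between the distribution of $p_{ck}$ and its limit. Let $r$ be the smallest distance between two of the points $x_1,\dots,x_k$, with $r=L$ for $k=1$. Let $\pi(n)$ and $\pi_4(n)$ be the probabilities at $p_c$ of one arm and of four alternating arms to distance $n$, and put
\begin{equation}
w(n)=\frac1{n^2\pi_4(n)},\qquad \sigma_k(n)=\pi(n)^k\,w(n).
\end{equation}
We prove the following.

(i) For every placement of $k$ distinct points, in the plane or on the torus,
\begin{equation}
c_k\,\sigma_k(r)\le W\le C_k\,\sigma_k(r),
\label{eq:main}
\end{equation}
with positive constants that depend only on $k$.

(ii) We have $F\ge\Pinf^k$ for all $p$, and hence $\Delta=W$, for $k=1$, in the plane, and on the torus whenever $r\le\epsilon L$. The constant $\epsilon>0$ does not depend on $k$. Thus \emph{every} placement on the torus is covered once $k>\lceil1/\epsilon\rceil^2$.

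(iii) If the rescaled points $x_i/L$ tend to distinct limits $u_i$, then
\begin{equation}
\langle p_{ck}\rangle=\pbar-[A_k(u)+o(1)]\,\sigma_k(L),\qquad
\sigma_k(L)=L^{-1/\nu_k+o(1)},
\label{eq:amp}
\end{equation}
with a finite amplitude determined by the near-critical scaling limit. It is positive in the cases of (ii).

(iv) For $k\ge13$ the true exponent is $2$, not $1/\nu_k$, if the points are chosen at random or if $p$ is measured as the fraction of occupied bonds. Both options appear in Ref.\ \cite{MZ}.

Statements (i) and (ii) use only the classical near-critical theory. Statement (iii), and the value $13$ in (iv), also use the scaling limit, whose status is described in Sec.\ \ref{sec:methods}. One question remains open. For small $k\ge2$ with all separations above $\epsilon L$, which includes the placements simulated in Ref.\ \cite{MZ}, we do not prove that $A_k\ne0$. There the exponent is shown to be exact for $W$, while for $\Delta$ an accidental cancellation is not excluded.

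Section \ref{sec:theory} proves (i). Section \ref{sec:methods} develops the scaling-limit methods, and Sec.\ \ref{sec:results} derives (iii) and (iv). Section \ref{sec:corr} uses a two-point correlation inequality to prove (ii), and Sec.\ \ref{sec:disc} concludes.

\section{Theoretical analysis}
\label{sec:theory}

Each bond has an independent uniform label in $[0,1]$ and is occupied when its label is at most $p$. A dual path is a path of the dual lattice that crosses only vacant bonds. Distances are in the maximum norm, $B_n(x)$ is the box of radius $n$ about $x$, and $B_n=B_n(0)$. We write $\pi_p(n)=\Pr(0\leftrightarrow\partial B_n)$, so that $\pi=\pi_{1/2}$. Box radii are rounded down, and $L$ exceeds an absolute constant. Positive constants $c,C$ may change from line to line, and depend on $k$ only when so marked. The symbol $\asymp$ means equality up to such constants.

\subsection{Relation to $P_\infty$}

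Let $\xi=\xi(p)=\xi(1-p)\ge1$ be Kesten's characteristic length. We use Harris's inequality, which says that increasing events are positively correlated, and four standard facts \cite{Kesten87,Nolin,Werner,DCM}. In them $K$ is any fixed number, on which the constants may depend.

(K1) For $0.01\le p\le0.99$, rectangles of fixed shape and size at most $K\xi$ are crossed by an occupied path, and by a dual path, each with probability at least $c$. The same holds for circuits in annuli. For occupied paths and $p\ge1/2$ it holds at all sizes.

(K2) For $1\le m\le n$, both $\pi(n)/\pi(m)$ and $w(n)/w(m)$ lie between $c(m/n)^C$ and $C(m/n)^c$.

(K3) We have $|p-1/2|\asymp w(\xi)$, and $\Pinf\asymp\pi(\xi)$ for $p>1/2$. For $p\ge0.01$ and $n\le K\xi$, Kesten's differential inequality gives
\begin{equation}
\left|\ln\frac{\pi_p(n)}{\pi(n)}\right|\le C\,\frac{|p-1/2|}{w(n)}\le C .
\label{eq:stab}
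\end{equation}

(K4) For $p>1/2$, the box $B_{10n}$ contains a dual path of diameter at least $n$ with probability at most $Ce^{-cn/\xi}$. The same holds for occupied paths when $p<1/2$.

By (K2) and (K3), each of $n/\xi$ and $|p-1/2|/w(n)$ is bounded above and below by powers of the other. In particular
\begin{equation}
e^{-cn/\xi}\le C\exp\left[-c'\left(\frac{|p-1/2|}{w(n)}\right)^{c'}\right],
\qquad \int_0^1e^{-cn/\xi}\,dp\le Cw(n).
\label{eq:int}
\end{equation}
Also, for all $p$,
\begin{equation}
\Pinf\le\pi_p(n)\le C\pi(\min(n,\xi))\le C\pi(n)(1+n/\xi)^C .
\label{eq:poly}
\end{equation}

We first compare $\pi_p(n)$ with $\Pinf$. For $p\le1/2$ we have $\Pinf=0$. An arm to distance $n$ requires an arm to distance $n/2$ and an independent crossing of the remaining annulus, so $\pi_p(n)\le C\pi(n)e^{-cn/\xi}$ by (K4).

For $p>1/2$, a finite cluster that joins $0$ to $\partial B_n$ is surrounded by a dual circuit of diameter at least $n$. Summing (K4) over diameters in $[2^jn,2^{j+1}n)$ shows that such a circuit around $0$ exists with probability at most $Ce^{-cn/\xi}$. This is a decreasing event, so Harris's inequality gives $\pi_p(n)-\Pinf\le C\pi_p(n)e^{-cn/\xi}$. The powers of $1+n/\xi$ in Eq.\ (\ref{eq:poly}) can be absorbed in the exponential. Therefore, for all $p$,
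\begin{equation}
0\le\pi_p(n)^k-\Pinf^k\le k\,\pi_p(n)^{k-1}[\pi_p(n)-\Pinf]
\le C_k\,\pi(n)^ke^{-cn/\xi}.
\label{eq:arm}
\end{equation}

Now let $k\ge2$. The boxes $B_{r/3}(x_i)$ are disjoint, and the connection requires an arm in each. Hence
\begin{equation}
F\le\pi_p(r/3)^k .
\label{eq:upper}
\end{equation}

For a lower bound, cut the torus into 20 horizontal and 20 vertical bands of nearly equal width. Let $\Net$ be the increasing event that every band contains an occupied circuit winding around the torus. Each horizontal circuit meets each vertical one, so together they form a connected net. A path that avoids the net stays within two adjacent bands in each direction. Thus on $\Net$ every occupied path between sites at distance at least $L/8$ belongs to the cluster of the net.

If $\Net$ fails, a dual path crosses some band. By (K1), Harris's inequality and (K4),
\begin{equation}
\Pr(\Net)\ge c\quad\big(p\ge\tfrac12-w(L)\big),\qquad
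1-\Pr(\Net)\le Ce^{-cL/\xi}\quad\big(p>\tfrac12\big).
\label{eq:net}
\end{equation}
Harris's inequality also gives
\begin{equation}
F\ge\Pr(\Net)\,\pi_p(L/4)^k\ge\Pr(\Net)\,\Pinf^k .
\label{eq:lower}
\end{equation}
In the plane, uniqueness of the infinite cluster gives $F\ge\Pinf^k$ directly, and we read $\Pr(\Net)$ as $1$.

\subsection{Scaling of the estimates}

By Eqs.\ (\ref{eq:poly}), (\ref{eq:net}) and (\ref{eq:lower}), on the torus $\Pinf^k-F\le C_k\pi(L)^ke^{-cL/\xi}$. Together with Eqs.\ (\ref{eq:arm}) and (\ref{eq:upper}), this yields
\begin{equation}
|F-\Pinf^k|\le C_k\,\pi(r)^k\,e^{-cr/\xi(p)}\qquad(0\le p\le1).
\label{eq:point}
\end{equation}
For $r<3$ the bound is trivial, and for $k=1$ it is Eq.\ (\ref{eq:arm}), since then $F=\pi_p(L/2)$. It shows that the nonscaling part of $F$ above $p_c$ cancels against $\Pinf^k$, which is the step missing from Ref.\ \cite{MZ}. Integrating with Eq.\ (\ref{eq:int}) gives $W\le C_k\sigma_k(r)$.

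For the opposite bound, first consider $1/2-w(L)\le p\le1/2$, where $\Pinf=0$. On the torus Eqs.\ (\ref{eq:stab}), (\ref{eq:net}) and (\ref{eq:lower}) give $F\ge c_k\pi(L)^k$ in this interval, and for $k=1$ Eq.\ (\ref{eq:stab}) alone suffices. Thus
\begin{equation}
W\ge\int_0^{1/2}F\,dp\ge c_k\sigma_k(L).
\label{eq:sub}
\end{equation}
This proves (i) for $k=1$ and for $r>L/10$.

In the remaining cases, let $x_1,x_2$ be a closest pair, let $y=x_2-x_1$, and take $p>1/2$. Define the planar probability
\[
G_y=\Pr(0\leftrightarrow\infty,\ y\leftrightarrow\infty).
\]
On the torus, $x_1$ and $x_2$ both reach $\partial B_{L/4}(x_1)$ with probability at least $G_y$, and this boundary is at distance at least $L/8$ from each. So, as in Eq.\ (\ref{eq:lower}),
\begin{equation}
F\ge\Pr(\Net)\,G_y\,\Pinf^{k-2}.
\label{eq:pair}
\end{equation}
This holds in the plane as well.

Let $J$ be the planar event that $0\leftrightarrow\infty$ and that $0$ is joined to $y$ inside $B_{2r}$. It occurs if $0\leftrightarrow\infty$, $y\leftrightarrow\partial B_{3r}(y)$, and an occupied circuit in $B_{2r}\setminus B_r$ surrounds the origin. Hence
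\begin{equation}
G_y\ge\Pr(J)\ge c\,\Pinf\,\pi_p(3r)\ge c\,\Pinf\max[\Pinf,\pi(r)].
\label{eq:J}
\end{equation}
It follows that $F\ge c\,\pi(r)\Pinf^{k-1}$. When $\xi\ge Kr$, (K2) and (K3) give $\Pinf\le CK^{-c}\pi(r)$. So there is an absolute constant $K_0$ such that
\begin{equation}
F\ge2\Pinf^k\qquad\text{when }\xi\ge K_0r .
\label{eq:double}
\end{equation}
This condition holds for $0<p-1/2\le cw(r)$. On the upper half of that interval $\xi\asymp r$, so $\Pinf\ge c\pi(r)$. Integrating over that half gives $W\ge c_k\sigma_k(r)$ and completes the proof of (i).

\section{Scaling-limit methods}
\label{sec:methods}

A quad is a homeomorphic image of a square. It is crossed if an occupied path inside it joins its left and right sides. In the quad-crossing topology \cite{SS}, the event that a given quad is crossed is closed, and the event that some member of an open family of quads is crossed is open. We use the following input.

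(S) For each real $\lambda$, the configuration at $p=1/2+\lambda w(L)$, drawn with mesh $1/L$ in the plane or on the unit torus, converges in law in this topology. Moreover, $\pi(n)=n^{-5/48+o(1)}$ and $\pi_4(n)=n^{-5/4+o(1)}$.

Here $\pi_4$ is normalized as in Ref.\ \cite{GPS18a}. For site percolation on the triangular lattice, (S) is due to Garban, Pete and Schramm \cite{GPS13,GPS18a,GPS18b}, with the exponents from Refs.\ \cite{LSW,SW}. As explained in Sec.\ 1.3 of Ref.\ \cite{GPS18b}, the proofs carry over to the square lattice once Cardy's formula is known there. That formula, with convergence of the interfaces, is the subject of the recent preprint \cite{OAI}. A reader who does not wish to rely on it may treat (S) as a hypothesis for the square lattice.

Throughout this section $\lambda$ is fixed, constants may depend on it, and $x_i/L\to u_i$. In the plane $L$ is simply the scale of the separations.

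\subsection{Method to remove the lattice scale}

Let $\pi_p(m,n)=\Pr(B_m\leftrightarrow\partial B_n)$. Call two of the boxes $B_m(x_i)$ adjacent if an occupied path joins them, and let $Q(m)$ be the probability that the resulting graph on $k$ vertices is connected. We show that, for $m<n\le n'$ with $n=O(L)$,
\begin{align}
\left|\frac{F}{\pi_p(n)^k}-\frac{Q(m)}{\pi_p(m,n)^k}\right|&\le Ck\,(m/n)^c
\qquad(n\le r/3),\label{eq:c1}\\
\left|\frac{\pi_p(n')}{\pi_p(n)}-\frac{\pi_p(m,n')}{\pi_p(m,n)}\right|&\le C\,(m/n)^c .
\label{eq:c2}
\end{align}
The argument is the circuit coupling used at $p_c$ in Refs.\ \cite{GPS13,Camia}, which goes back to Ref.\ \cite{Kesten86}.

In $B_n$ we build an unconditioned configuration $\omega$, a configuration $\omega'$ conditioned on $0\leftrightarrow\partial B_n$, and a configuration $\omega''$ conditioned on $B_m\leftrightarrow\partial B_n$. Bonds are revealed one at a time. In each configuration a bond is occupied when its common label is below its conditional occupation probability, given the bonds already revealed. By Harris's inequality this probability is at least $p$, so $\omega\le\omega'$ and $\omega\le\omega''$.

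Start from the faces of $B_m$, reveal their bonds, and keep adding any face reached across a bond vacant in $\omega$. By (K1), except with probability $C(m/n)^c$, an $\omega$-occupied circuit in $B_n\setminus B_m$ confines this exploration. The outer boundary $\Gamma$ of the explored faces is then a circuit occupied in all three configurations, and no bond outside it has been revealed.

Now reveal the remaining bonds inside $\Gamma$. Outside $\Gamma$, both $\omega'$ and $\omega''$ have the law of percolation conditioned on $\Gamma\leftrightarrow\partial B_n$, so we take them equal there.

Do this independently around each $x_i$, and use the same bonds elsewhere. The two ratios in Eq.\ (\ref{eq:c1}) are the probabilities of the respective connection events in $\omega'$ and $\omega''$. When all $k$ couplings succeed, both events say that the $k$ circuits lie in one cluster, so they coincide. This proves Eq.\ (\ref{eq:c1}), and the same reasoning with one box proves Eq.\ (\ref{eq:c2}).

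\subsection{Method to pass to the limit}

We next show that $Q(sL)$, and $\pi_p(sL,tL)$ for fixed $t$, converge as $L\to\infty$ for all but countably many small $s$. In the plane we may confine paths to $B_{ML}$, with an error that vanishes as $M\to\infty$ uniformly in $L$. Indeed, with high probability this box contains a circuit around all the small boxes, occupied if $p\ge1/2$ and dual if $p\le1/2$.

For open sets $O_1,O_2$, let $\mathcal E$ be the event that some crossed quad has its left side in $O_1$ and its right side in $O_2$. Couple the rescaled configurations so that $\omega_L\to\omega_\infty$. Since $\mathcal E$ is open, $\omega_\infty\in\mathcal E$ implies that $\omega_L$ connects $O_1$ to $O_2$ for large $L$. Conversely, for disjoint closed sets $D_i\subset O_i$ we claim that
\begin{equation}
\Pr(D_1\leftrightarrow D_2\text{ in }\omega_L,\ \omega_\infty\notin\mathcal E)\to0 .
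\label{eq:converse}
\end{equation}

To see this, choose a self-avoiding occupied path $\gamma_L$ from $D_1$ to $D_2$ whenever one exists. Suppose two of its sites are within $\delta$ of each other, are farther than $2\rho$ from its ends, and are not connected within distance $\rho$. Then $\gamma_L$ provides four disjoint occupied arms from scale $\delta$ to scale $\rho$, separated into two pairs by two dual arms. The six-arm bound \cite{Nolin} gives this pattern probability at most $C(\delta/\rho)^{2+c}$. Summing over $O(\delta^{-2})$ locations shows that, for fixed $\rho$, the probability that such a pair exists tends to zero with $\delta$, uniformly for large $L$.

The paths $\gamma_L$ are tight as curves, by (K1) and the criterion of Ref.\ \cite{AB}. From any subsequence we can therefore extract a further one, and a coupling, with the following almost sure properties. The pair $(\omega_L,\gamma_L)$ converges, and for each $\rho=1/j$ there is a random $\delta>0$ for which no such pair of sites exists when $L$ is large.

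The limiting curve contains a simple arc $\alpha$ from $O_1$ to $O_2$ at positive distance from $D_1\cup D_2$. Take finely spaced points along $\alpha$ and approximate them by sites of $\gamma_L$. Consecutive sites are connected within distance $\rho$. So, for large $L$, an occupied path follows $\alpha$ from end to end within distance $2\rho$.

Straighten $\alpha$ by a homeomorphism of a neighborhood, and take a thin rectangle around it, slightly shorter than $\alpha$, with ends in $O_1$ and $O_2$. For small $\rho$ the paths just constructed cross this fixed quad. Crossing is a closed event, so $\omega_\infty\in\mathcal E$. This proves Eq.\ (\ref{eq:converse}).

Let $\mathcal Q(s)$ be the analog of $Q$ for $\omega_\infty$, defined using $\mathcal E$ and open boxes of radius $s$ about the $u_i$. We have shown that
\[
\mathcal Q(s')\le\liminf Q(sL)\le\limsup Q(sL)\le\mathcal Q(s'')\qquad(s'<s<s'').
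\]
Since $\mathcal Q$ is monotone, $Q(sL)$ converges outside a countable set of $s$. The same argument applies to $\pi_p(sL,tL)$, which is equicontinuous in $t$ by the half-plane three-arm bound \cite{Nolin,SS}. Its limit is positive by (K1).

\section{Results}
\label{sec:results}

\subsection{The amplitude}

Fix $\lambda$ and a small $t>0$. Put $m=sL$ and $n=tL$ in Eqs.\ (\ref{eq:c1}) and (\ref{eq:c2}), let $L\to\infty$, and then let $s\to0$ through admissible values. We find that $F/\pi_p(tL)^k$ converges, and that $\pi(tL)/\pi(L)$ converges to a positive finite limit. Now write
\[
\frac{F}{\pi(L)^k}=\frac{F}{\pi_p(tL)^k}
\left[\frac{\pi_p(tL)}{\pi(tL)}\right]^k\left[\frac{\pi(tL)}{\pi(L)}\right]^k .
\]
The middle factor is $1+O(t^c)$ by Eq.\ (\ref{eq:stab}) and (K2). The left side is bounded and does not depend on $t$, so it converges to a limit $\Phi_k(\lambda;u)$.

In the same way, Eq.\ (\ref{eq:c2}) shows that $\pi_p(ML)/\pi(L)$ converges for every $M>0$, which covers $k=1$. By Eq.\ (\ref{eq:arm}) this ratio differs from $\Pinf/\pi(L)$ by at most $CM^{-c}$ when $M\ge1$. Hence $\Pinf/\pi(L)$ also converges, to a limit $\Theta(\lambda)$.

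Finally, Eqs.\ (\ref{eq:int}) and (\ref{eq:point}) bound $|F-\Pinf^k|/\pi(L)^k$ by a multiple of $e^{-c|\lambda|^c}$, uniformly in $L$. Changing variables to $\lambda$ and applying dominated convergence gives
\begin{equation}
\frac{\Delta}{\sigma_k(L)}\longrightarrow
A_k(u)=\int_{-\infty}^{\infty}\big[\Phi_k(\lambda;u)-\Theta(\lambda)^k\big]\,d\lambda .
\end{equation}
The exponents in (S) give $\sigma_k(L)=L^{-5k/48-3/4+o(1)}$. This is Eq.\ (\ref{eq:amp}). Positivity in the cases of (ii) follows from (i) and (ii).

\subsection{Randomly placed points}

Let $k\ge2$ points be independent and uniform on the torus. Write $\Delta_{\rm ran}$ and $W_{\rm ran}$ for the quantities built from the averaged $F$. We have $\Pr(r=n)\le C_k(n+1)/L^2$ for $n\ge0$. Equations (\ref{eq:main}) and (\ref{eq:sub}) then give
\begin{equation}
c_k\sigma_k(L)\le W_{\rm ran}\le\frac{C_k}{L^2}\Big[1+\sum_{n=1}^Ln\,\sigma_k(n)\Big].
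\label{eq:ran}
\end{equation}
Since $1/\nu_{12}=2$, for $k\le12$ both sides are $L^{-1/\nu_k+o(1)}$.

For $k\ge13$ the series $\sum_n n\sigma_k(n)$ converges. Even without (S), it converges for all large $k$ by (K2). In this case close pairs dominate, and we can find the coefficient of $L^{-2}$.

Fix $R$. Placements with $r>R$ contribute at most $C_k\sum_{n>R}n\sigma_k(n)$ to $L^2|\Delta_{\rm ran}|$. Placements with one pair within distance $R$ and another pair within $\sqrt L$ have probability $O(R^2L^{-3})$, and are negligible. In the remaining placements one pair has displacement $y$ with $|y|\le R$, and all other distances exceed $\sqrt L$. Each choice of the pair and of $y$ has probability $[1+o(1)]L^{-2}$.

For these placements $F\to G_y\Pinf^{k-2}$ at each $p$, uniformly in the positions. The lower bound is Eq.\ (\ref{eq:pair}), with $\Pr(\Net)\to1$ for $p>1/2$. The upper bound follows from independence in disjoint boxes of radius $\sqrt L/3$, one around the pair and one around each other point. For $p\le1/2$ the upper bound tends to zero. Integrating over $p$ and letting $R\to\infty$, we obtain
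\begin{equation}
L^2\Delta_{\rm ran}\longrightarrow
a_k=\binom k2\int_{1/2}^1\Pinf^{k-2}\sum_{y\in\mathbb Z^2}\big(G_y-\Pinf^2\big)\,dp .
\label{eq:ak}
\end{equation}
All terms are nonnegative by Harris's inequality, and the term $y=0$ is positive. The total is finite by Eq.\ (\ref{eq:ran}).

\subsection{Counting bonds}

In Ref.\ \cite{MZ} the threshold of a sample is recorded as $n^*/N$, where $N=2L^2$ and $n^*$ bonds are present at the first connection. Our $p_{ck}$ is the $n^*$th smallest label. The ordering of the labels is independent of their sorted values, so $\langle p_{ck}\rangle=\langle n^*\rangle/(N+1)$. Thus, exactly,
\begin{equation}
\Big\langle\frac{n^*}N\Big\rangle
=\pbar+\frac{\pbar}{2L^2}-\Big(1+\frac1{2L^2}\Big)\Delta .
\end{equation}
For separated points the new term is $o(\sigma_k(L))$ when $k\le11$, so Eq.\ (\ref{eq:amp}) is unchanged. For $k\ge13$ it is the leading correction. This completes the proof of (iv). Table \ref{tab:1} collects the results.

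\begin{table}[h]
\caption{Mean threshold minus $\pbar$ on the torus as $L\to\infty$.}
\label{tab:1}
\begin{tabular}{llll}\hline
Points\quad & Threshold\quad & Range\quad & Correction\\ \hline
separated & $p_{ck}$ & all $k$ & $-[A_k+o(1)]\,\sigma_k(L)$\\
separated & $n^*/N$ & $k\le11$ & $-[A_k+o(1)]\,\sigma_k(L)$\\
separated & $n^*/N$ & $k\ge13$ & $+[\pbar/2+o(1)]\,L^{-2}$\\
random & $p_{ck}$ & $k\le12$ & at most $L^{-1/\nu_k+o(1)}$ in size\\
random & $p_{ck}$ & $k\ge13$ & $-[a_k+o(1)]\,L^{-2}$\\ \hline
\end{tabular}
\end{table}

\section{Correlations}
\label{sec:corr}

We now prove (ii), without using (S). Only the torus with $p>1/2$ remains to be treated, and we take $\epsilon\le1/10$. Two effects compete in Eq.\ (\ref{eq:pair}). The closest pair is positively correlated, which raises $F$, while the net may fail, which lowers it. We need a lower bound on the correlation that stays useful as $p\to p_c$.

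In the plane, let $f$ and $g$ be the indicators of $0\leftrightarrow\infty$ and $y\leftrightarrow\infty$, where $|y|=r$. Let $\zeta$ be the configuration in $B_{2r}$. Let $h$ be the probability that no site of $B_{2r}$ is connected to infinity, an event independent of $\zeta$. We decompose
\[
G_y-\Pinf^2=\Cov\big(\langle f|\zeta\rangle,\langle g|\zeta\rangle\big)
+\big\langle\Cov(f,g\,|\,\zeta)\big\rangle .
\]
The first term and every conditional covariance are nonnegative by Harris's inequality. If $\zeta$ joins $0$ to $y$, then $f=g$. The conditional covariance is then $v(1-v)$ with $v=\langle f|\zeta\rangle$, and $1-v\ge h$. Averaging over these $\zeta$ and using Eq.\ (\ref{eq:J}), we get
\begin{equation}
G_y-\Pinf^2\ge h\Pr(J)\ge c_0\,h\,\Pinf^2 ,
\end{equation}
with an absolute constant $0<c_0\le1$. Hence $F\ge\Pr(\Net)(1+c_0h)\Pinf^k$, and $F\ge\Pinf^k$ follows as soon as
\begin{equation}
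1-\Pr(\Net)\le c_0h/2 .
\label{eq:need}
\end{equation}
By Eq.\ (\ref{eq:double}), we need Eq.\ (\ref{eq:need}) only when $r/\xi>1/K_0$.

For $p\le0.99$, a dual circuit around $B_{2r}$ can be assembled from $O(1+r/\xi)$ crossings of rectangles of size about $\xi$. By (K1) and Harris's inequality, $h\ge e^{-Cr/\xi}$. By Eq.\ (\ref{eq:net}), $1-\Pr(\Net)\le Ce^{-cr/(\epsilon\xi)}$. Since $r/\xi>1/K_0$, Eq.\ (\ref{eq:need}) holds for a small absolute $\epsilon$.

For $q=1-p<0.01$, vacating all bonds that leave $B_{2r}$ gives $h\ge q^{20r}$. A dual path across a band has at least $m=\lfloor L/21\rfloor$ steps, so counting paths gives
\[
1-\Pr(\Net)\le2L^2(3q)^m\le2L^2(0.3)^m q^{m/2}.
\]
For small $\epsilon$, the condition $L\ge r/\epsilon$ ensures that $m\ge40r$ and $2L^2(0.3)^m\le c_0/2$. So Eq.\ (\ref{eq:need}) holds here too.

Finally, divide the torus into $\lceil1/\epsilon\rceil^2$ equal squares. If $k$ is larger than this number, two points share a square, and $r\le\epsilon L$. This proves (ii).

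The sign cannot be the same for all shapes. Take an $L\times\rho L$ torus with two points at distance $\rho L/2$ along the long direction, and put $\lambda=(p-1/2)/w(L)$. By (K3), the integral $I$ of $\Pinf^2$ over $0<\lambda<1$ is at least $c\sigma_2(L)$. We have $F\le\pi_p(L/3)^2$. So by Eqs.\ (\ref{eq:int}) and (\ref{eq:arm}) there is $T\ge1$, independent of $\rho$, such that $|\lambda|>T$ contributes at most $I/4$ to $\Delta$.

For $|\lambda|\le T$, each of the two cylinders between the boxes $B_{L/3}(x_i)$ contains of order $\rho$ disjoint bands of height $L$. Each band holds a winding dual circuit with probability at least $c(T)$. One such circuit in each cylinder separates the points, so $F\le2e^{-c(T)\rho}\pi_p(L/3)^2$. For large fixed $\rho$, the integral of $F$ over $|\lambda|\le T$ is therefore at most $I/4$. Thus $\Delta\le-I/2\le-c\sigma_2(L)$ for large $L$, and the mean now approaches its limit from above.

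\section{Discussion}
\label{sec:disc}

We have shown that the distribution of the $k$-point threshold approaches its limit at the rate $\sigma_k(r)$, whatever the placement of the points. This establishes the exponent of Manna and Ziff for the distribution at every $k$, and for the mean in the cases of (ii). Only the smallest separation matters, but all $k$ points enter the exponent. The reason is that the correction comes from the window of width $w(r)$ around $p_c$, where each point needs its own arm of probability about $\pi(r)$. Beyond $k=12$ this contribution is smaller than the $L^{-2}$ terms produced by close pairs or by counting bonds.

Several questions remain. We have treated the thresholds themselves, not the estimators of Ref.\ \cite{MZ} built from the largest cluster. Replacing $\sigma_k(L)$ by a pure power, as in Eq.\ (\ref{eq:conj}), is now a question about the critical quantities $\pi$ and $\pi_4$ alone. For $k=2,3,4$ at separation $L/2$, the simulations of Ref.\ \cite{MZ} indicate $A_k>0$. The example of the long torus shows that a proof must use quantitative information about the shape of the system.

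\end{document}
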